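\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Tr}{Tr}

\title[Sharp constants for the Pauli operator]
{Sharp constants in magnetic Lieb--Thirring inequalities for the Pauli operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lieb--Solovej--Yngvason inequality bounds the moments of the negative
eigenvalues of the three-dimensional Pauli operator with constant magnetic
field by two terms, one linear in the field and one independent of it. We
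prove that it holds with the semi-classical constants in both terms if and
only if the order $\gamma$ of the moment is at least $3/2$. For every
$\gamma\geq1/2$ we determine the optimal constant in the term linear in the
field; for the sum of the eigenvalues it is $2/(3\sqrt3\,\pi^2)$. The same
optimal constant is obtained for all smooth non-negative fields of constant
direction, with the field replaced by a local maximal average. Analogous
results hold in the plane.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Bounds on the sum of the negative eigenvalues of a one-particle Hamiltonian
are a basic tool in the study of large systems of fermions \cite{LT}. For
electrons in a strong magnetic field the relevant Hamiltonian is the Pauli
operator. When the field is constant, the interaction of the spin with the
field cancels the energy of the lowest Landau level, and the usual
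Lieb--Thirring inequality fails. In their work on heavy atoms,
Lieb--Solovej--Yngvason \cite{LSY1} repaired it by adding a term proportional
to the strength of the field. This term dominates when the field is strong.

This paper is concerned with the best constants in that inequality. For
particles without spin, Laptev--Weidl \cite{LW} proved that the moments of
order $\gamma\geq3/2$ obey the semi-classical bound, whatever the magnetic
field. Their theorem does not give a corresponding bound for the Pauli
operator. It would treat the spin interaction as a constant negative
potential, and the resulting integral diverges. Arguments that separate the
lowest Landau level from the others do give finite bounds, but they lose a
factor in both terms. We show that no loss is necessary.

\subsection{Earlier results}

Let $\mathbf A\in C^\infty(\R^2;\R^2)$ and $B=\partial_1A_2-\partial_2A_1$. We
write $H=(-i\nabla-\mathbf A)^2$ for the magnetic Laplacian in $L^2(\R^2)$, and
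$x=(x_\perp,x_3)$ for the points of $\R^3$. The Pauli operators
$\big(\boldsymbol\sigma\cdot(-i\nabla-\mathbf A)\big)^2$ in two and three
dimensions, the latter with field $(0,0,B(x_\perp))$, are
\begin{equation}\label{eq:Pauli}
\Pa_2=(H-B)\oplus(H+B)\ \text{ in }L^2(\R^2;\C^2),\qquad
\Pa_3=-\partial_3^2+\Pa_2\ \text{ in }L^2(\R^3;\C^2).
\end{equation}
They are non-negative, and are defined by closing their quadratic forms on
$C_0^\infty$.

Let $d\in\{2,3\}$ and $0\leq V\in L^1_{\rm loc}(\R^d)$. We put
$t_\pm=\max(\pm t,0)$ and
\[
\Tr(\Pa_d-V)_-^\gamma=\sum_j(e_j)_-^\gamma ,
\]
where $e_1\leq e_2\leq\cdots$ are the min-max values of the quadratic form of
$\Pa_d-V$ on $C_0^\infty$. For a constant field $B>0$, the inequality in
question reads
\begin{equation}\label{eq:LSY}
\Tr(\Pa_d-V)_-^\gamma\leq
a\,\frac{B}{2\pi}\int_{\R^d}V^{\gamma+\frac d2-1}\,dx
+b\int_{\R^d}V^{\gamma+\frac d2}\,dx .
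\end{equation}
We call a pair $(a,b)$ of finite constants \emph{admissible} if \eqref{eq:LSY}
holds for all $B>0$ and all $V$.

For $d=3$ and $\gamma=1$, it is proved in \cite{LSY1} that one may take
\begin{equation}\label{eq:old}
\frac a{2\pi}=\frac4{3\pi}\approx0.424,\qquad b=\frac{8\sqrt6}{5\pi}\approx1.248 .
\end{equation}
For $d=2$ and $\gamma=1$, every $a>1$ is obtained in \cite{LSY2}, with a
constant $b$ that diverges as $a\to1$. Frank--Olofsson \cite{FO} bounded
eigenvalue sums in a constant field by multiples of the semi-classical sum over
the Landau levels, and asked about the optimal factors. Non-constant fields
were treated by Erd\H{o}s \cite{E2}, Sobolev \cite{So}, Erd\H{o}s--Solovej
\cite{ES} and Shen \cite{Sh}, among others. There $B$ is replaced by its
supremum or by an effective field. To our knowledge, no optimal constant in
\eqref{eq:LSY} has been determined in three dimensions.

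In one dimension, by contrast, the best constants are now known. Let
\[
L^{\cl}_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+\frac d2)},
\qquad
R_\gamma=\begin{cases}
2\Big(\dfrac{2\gamma-1}{2\gamma+1}\Big)^{\gamma-\frac12}&\text{if }\frac12\leq\gamma<\frac32,\\[2mm]
1&\text{if }\gamma\geq\frac32.
\end{cases}
\]
Thus $R_{1/2}=2$, $R_1=2/\sqrt3$, and $R_\gamma>1$ for $\gamma<3/2$.

\begin{thm}[\cite{LW,HLW,RS,OA}; $d=1$]\label{thm:1D}
Let $\gamma\geq1/2$. Let $t\mapsto W(t)$ be a measurable family of non-negative
compact operators on a separable Hilbert space $\mathfrak h$. Then, in
$L^2(\R;\mathfrak h)$,
\[
\Tr\big(-\partial_t^2-W\big)_-^\gamma\leq
R_\gamma L^{\cl}_{\gamma,1}\int_\R\Tr W(t)^{\gamma+\frac12}\,dt .
\]
The constant is optimal already for $\mathfrak h=\C$.
\end{thm}

The case $\gamma\geq3/2$ is due to Laptev--Weidl \cite{LW}. The case
$\gamma=1/2$ is due to Hundertmark--Laptev--Weidl \cite{HLW}, after
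\cite{HLT}, and the case $\gamma=1$ to Read--Schulz \cite{RS}. The remaining
exponents are treated in the preprint \cite{OA} for matrices of any finite
size. The general statement then follows from the min-max principle, by
compressing $W$ to finite-dimensional subspaces of $\mathfrak h$. We rely on
\cite{OA} only when $d=3$ and $\gamma\in(\frac12,1)\cup(1,\frac32)$.

\subsection{Main results}

The statements use the following notation.
\begin{itemize}
\item $L_{\gamma,0}=1$ and $L_{\gamma,1}=R_\gamma L^{\cl}_{\gamma,1}$.
\item $D(y,r)\subset\R^2$ is the disc of center $y$ and radius $r$. If $d=2$,
then $x_\perp=x$.
\item If $V(x)>0$, the \emph{effective field} at $x\in\R^d$ is
\begin{equation}\label{eq:BV}
B_V(x)=\sup_{0<r\leq V(x)^{-1/2}}\ \frac1{\pi r^2}\int_{D(x_\perp,r)}B(y)\,dy .
\end{equation}
If $V(x)=0$, we put $B_V(x)=0$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $d\in\{2,3\}$ and $\gamma\geq2-\frac d2$, and let $B>0$ be constant. For
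every $V\geq0$,
\begin{equation}\label{eq:main}
\Tr(\Pa_d-V)_-^\gamma\leq
L_{\gamma,d-2}\,\frac B{2\pi}\int_{\R^d}V^{\gamma+\frac d2-1}\,dx
+2\kappa_{\gamma,d}\,L^{\cl}_{\gamma,d}\int_{\R^d}V^{\gamma+\frac d2}\,dx ,
\end{equation}
where
\[
\kappa_{\gamma,d}=\begin{cases}
1&\text{if }\gamma\geq3-\frac d2,\\
1+\frac1{\sqrt3}&\text{if }d=2,\ 1\leq\gamma<2,\\
\big(1+\frac1{\sqrt3}\big)R_\gamma&\text{if }d=3,\ \frac12\leq\gamma<\frac32 .
\end{cases}
\]
Conversely, every admissible pair satisfies $a\geq L_{\gamma,d-2}$ and
$b\geq2L^{\cl}_{\gamma,d}$. If $d=3$ and $0<\gamma<1/2$, there is no admissible
pair.
\end{thm}

\begin{rem}
The first constant in \eqref{eq:main} is therefore always optimal. If $d=3$ and
$\gamma\geq3/2$, or $d=2$ and $\gamma\geq2$, the two constants are optimal
simultaneously, and the set of admissible pairs is a quadrant. In three
dimensions, the semi-classical pair
$(L^{\cl}_{\gamma,1},2L^{\cl}_{\gamma,3})$ is admissible if and only if
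$\gamma\geq3/2$.
\end{rem}

\begin{rem}
For $d=3$ and $\gamma=1$ the inequality is
\begin{equation}\label{eq:sum}
\Tr(\Pa_3-V)_-\leq\frac{2B}{3\sqrt3\,\pi^2}\int_{\R^3}V^{3/2}\,dx
+\frac{4(1+\sqrt3)}{45\pi^2}\int_{\R^3}V^{5/2}\,dx .
\end{equation}
The constants are approximately $0.0390$ and $0.0246$, to be compared with
\eqref{eq:old}. We do not claim that the second one is optimal.
\end{rem}

The optimal first constant persists for non-constant fields. No lower bound on
the field is needed, and no control of its variation.

\begin{thm}\label{thm:var}
There is a universal constant $C$ with the following property. Let
$d\in\{2,3\}$ and $\gamma\geq2-\frac d2$, and let $B\geq0$ be smooth. For every
$V\geq0$,
\begin{equation}\label{eq:var}
\Tr(\Pa_d-V)_-^\gamma\leq L_{\gamma,d-2}\int_{\R^d}
\Big(\frac{B_V(x)}{2\pi}+C\,V(x)\Big)V(x)^{\gamma+\frac d2-1}\,dx .
\end{equation}
The factor $1/(2\pi)$ cannot be lowered, whatever the value of $C$.
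\end{thm}

\begin{rem}
Clearly $B_V\leq\|B\|_\infty$. For the semi-classical operator, built from
$-ih\nabla-\mu\mathbf A$, the radii in \eqref{eq:BV} are at most $hV(x)^{-1/2}$.
This bound does not depend on the strength $\mu$. Hence the effective field,
divided by $\mu$, tends to $B(x_\perp)$ as $h\to0$ at every point where $V>0$.
\end{rem}

By duality, \eqref{eq:sum} bounds the kinetic energy of fermions in terms of
their density.

\begin{cor}\label{cor:kin}
Let $B>0$ be constant. Let $\psi_1,\dots,\psi_J$ be functions in the form domain
of $\Pa_3$, orthonormal in $L^2(\R^3;\C^2)$, and let $\rho=\sum_j|\psi_j|^2$.
Then
\[
\sum_{j=1}^J\big\|\Pa_3^{1/2}\psi_j\big\|^2\geq\int_{\R^3}F_B(\rho(x))\,dx,\qquad
F_B(\rho)=\sup_{v\geq0}\Big(\rho v-\frac{2B\,v^{3/2}}{3\sqrt3\,\pi^2}
-\frac{4(1+\sqrt3)\,v^{5/2}}{45\pi^2}\Big).
\]
Moreover, $F_B(\rho)=\pi^4B^{-2}\rho^3\big(1+O(\rho^2B^{-3})\big)$ as
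$\rho^2B^{-3}\to0$.
\end{cor}

\subsection{Perspectives}

Three questions are left open.
\begin{enumerate}
\item We do not find the optimal $b$ when $\gamma<3-\frac d2$. For $d=3$ and
$\gamma=1$, the value $b=2L^{\cl}_{1,3}$ would imply the Lieb--Thirring
conjecture in three dimensions.
\item In the plane, it is natural to expect that $\kappa_{\gamma,2}$ can be
replaced by $1$ for all $\gamma\geq3/2$.
\item The proof of Theorem~\ref{thm:var} uses the sign of $B$, and it does not
give the optimal $C$.
\end{enumerate}

\subsection{Organization of the paper}

The work is done in the plane. For a constant field we split each eigenvalue,
rather than the Hilbert space. The part of an eigenvalue beyond one Landau gap
is estimated by the sharp inequality without spin. The remainder is estimated
pointwise, using the orthogonality of the Landau levels, and the two bounds add
up to the semi-classical expression.

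Section~\ref{sec:tools} collects standard tools. Section~\ref{sec:model} treats
the constant field in the plane, and Section~\ref{sec:var} treats non-constant
fields. The main results are proved in Section~\ref{sec:proofs}. An elementary
inequality is verified in the appendix.

\section{Variational principle and lifting}\label{sec:tools}

The variational principle for the sum of the negative eigenvalues of a
semi-bounded operator $T$ states that
\begin{equation}\label{eq:vp}
\Tr T_-=\sup\Big\{-\sum_{j=1}^J\langle u_j,Tu_j\rangle\Big\},
\end{equation}
where the supremum runs over all finite orthonormal families in a form core.
Here and below, $\langle u,Tu\rangle$ is understood as a quadratic form.

Let $\mathcal V$ be the class of non-negative, bounded, compactly supported
measurable potentials. Given $V\geq0$, put
$V_n=\min(V,n)\mathbf 1_{\{|x|<n\}}\in\mathcal V$. The forms of $V_n$ increase
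to that of $V$, uniformly on the unit sphere of each finite-dimensional
subspace of $C_0^\infty$. By the min-max principle,
\begin{equation}\label{eq:mono}
\Tr(\Pa_d-V)_-^\gamma=\lim_{n\to\infty}\Tr(\Pa_d-V_n)_-^\gamma .
\end{equation}

To raise the exponent we use the argument of Aizenman--Lieb \cite{AL}. For
$\gamma>\gamma_0>0$ there is a constant $c=c(\gamma,\gamma_0)>0$ such that, for
all $v\in\R$,
\begin{equation}\label{eq:AL}
v_+^\gamma=c\int_0^\infty(v-s)_+^{\gamma_0}s^{\gamma-\gamma_0-1}ds,\qquad
\frac{v_+^{\gamma+1}}{\gamma+1}
=c\int_0^\infty\frac{(v-s)_+^{\gamma_0+1}}{\gamma_0+1}s^{\gamma-\gamma_0-1}ds .
\end{equation}
The second identity is the primitive of the first. The first identity and the
min-max principle give
\begin{equation}\label{eq:AL2}
\Tr(\Pa_2-V)_-^\gamma\leq
c\int_0^\infty\Tr\big(\Pa_2-(V-s)_+\big)_-^{\gamma_0}\,s^{\gamma-\gamma_0-1}ds .
\end{equation}

The next lemma is the lifting argument of \cite{LW}.

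\begin{lem}\label{lem:lift}
Let $\mathbf A$ be smooth. For $V\in\mathcal V$ on $\R^3$ and $\gamma\geq1/2$,
\begin{equation}\label{eq:lift}
\Tr(\Pa_3-V)_-^\gamma\leq
L_{\gamma,1}\int_\R\Tr\big(\Pa_2-V(\cdot,x_3)\big)_-^{\gamma+\frac12}\,dx_3 .
\end{equation}
For $V\in\mathcal V$ on $\R^2$ and $\gamma\geq1$,
\begin{equation}\label{eq:spinless}
\Tr(H-V)_-^\gamma\leq\frac{R_\gamma}{4\pi(\gamma+1)}\int_{\R^2}V^{\gamma+1}\,dx .
\end{equation}
\end{lem}

\begin{proof}
The operator $W(x_3)=(\Pa_2-V(\cdot,x_3))_-$ is compact, because $\Pa_2\geq0$
and $V(\cdot,x_3)$ is relatively compact. We have
$\Pa_3-V\geq-\partial_3^2-W(x_3)$, so Theorem~\ref{thm:1D} gives
\eqref{eq:lift}.

For \eqref{eq:spinless}, choose a gauge with $A_1=0$ and argue in the same way
in the variable $x_1$. For fixed $x_1$, the operator $(-i\partial_2-A_2)^2$ is
gauge equivalent to $-\partial_2^2$. Hence
\[
\Tr(H-V)_-^\gamma\leq
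L_{\gamma,1}\int_\R\Tr\big(-\partial_2^2-V(x_1,\cdot)\big)_-^{\gamma+\frac12}dx_1
\leq L_{\gamma,1}L_{\gamma+\frac12,1}\int_{\R^2}V^{\gamma+1}dx .
\]
Finally, $R_{\gamma+1/2}=1$ and
$L^{\cl}_{\gamma,1}L^{\cl}_{\gamma+1/2,1}=L^{\cl}_{\gamma,2}=(4\pi(\gamma+1))^{-1}$.
\end{proof}

\section{Model operator in the plane}\label{sec:model}

In this section $d=2$ and $B$ is constant. Our goal is \eqref{eq:main} for
$\gamma=1$ and $\gamma=2$.

\subsection{Landau levels}

By a dilation we may assume that $B=1/2$. Then
\[
H=N+\tfrac12,\qquad\Pa_2=N\oplus(N+1),\qquad N=\sum_{n\geq0}nP_n ,
\]
where the Landau projections $P_n$ have smooth kernels with
$P_n(x,x)=B/(2\pi)=1/(4\pi)$. We use the measure $dm=dx/(4\pi)$. For
$x\in\R^2$, define $e_n(x)\in\operatorname{Ran}P_n$ by
\[
\langle e_n(x),u\rangle=\sqrt{4\pi}\,(P_nu)(x),\qquad u\in L^2(\R^2).
\]
For each $x$, the vectors $e_0(x),e_1(x),\dots$ are orthonormal. Fix
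$M\in\mathbb N$, and put
\[
Q_M=\sum_{n\leq M}P_n,\qquad e(x)=\sum_{n\leq M}e_n(x).
\]
Let $T=Q_MTQ_M$ be self-adjoint and of finite rank, let $f$ be a real function,
and let $V$ be bounded. Then
\begin{equation}\label{eq:res}
\int\big\langle f(N)e,T\,f(N)e\big\rangle\,dm=\Tr\big(Tf(N)^2\big),\qquad
\int V\,\langle e,Te\rangle\,dm=\Tr(TV).
\end{equation}
Indeed, by linearity it suffices to consider $T=|u\rangle\langle u|$ with
$u\in\operatorname{Ran}Q_M$, and then
$\langle f(N)e(x),u\rangle=\sqrt{4\pi}\,(f(N)u)(x)$.

\subsection{Bounds for density matrices}

We introduce the function
\begin{equation}\label{eq:psi}
\psi(v)=v^2+\tfrac23\Big(v^3-\big(v-\tfrac12\big)_+^3\Big),\qquad v\geq0 .
\end{equation}
The following elementary fact is proved in the appendix.

\begin{lem}\label{lem:elem}
Suppose that $\rho>0$, $0\leq s\leq\rho$ and $\tau\geq0$ satisfy
\begin{equation}\label{eq:point}
t^2s+\rho\tau\geq\rho^2\,\frac{t^2(4t+3)}{4t^2+4t+3}\qquad\text{for all }t>0 .
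\end{equation}
Then $2v\rho-s-2\tau\leq\psi(v)$ for all $v\geq0$.
\end{lem}

The next lemma is the main estimate. Its proof writes the kinetic energy as a
sum of squares of spectral cut-offs and estimates these pointwise. This idea is
due to Rumin \cite{Ru}. It was applied to Landau levels in \cite{FO}, and
cut-offs other than characteristic functions were used in \cite{FHJN}. Here we
also have to keep track of $\Tr G^2$, and nothing may be lost in the lowest
level.

\begin{lem}\label{lem:key}
Let $0\leq G\leq1$ be an operator of finite rank, with range in the form domain
of $N$. For every $V\in\mathcal V$,
\begin{align}
\Tr\big(G(V-N)\big)&\leq\int(V+V^2)\,dm,\label{eq:key1}\\
2\Tr\big(G(V-N)\big)-\Tr G^2&\leq\int\psi(V)\,dm.\label{eq:key2}
\end{align}
\end{lem}

\begin{proof}
If $G$ is replaced by $Q_MGQ_M$, the three traces $\Tr(GV)$, $\Tr(GN)$ and
$\Tr G^2$ converge to their original values as $M\to\infty$. We may therefore
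assume that $G=Q_MGQ_M$. Define the following functions of $x$:
\[
\rho=\langle e,Ge\rangle,\qquad s=\langle e,G^2e\rangle,\qquad
\alpha_n=\operatorname{Re}\langle e_n,Ge\rangle,\qquad
S_k=\sum_{n\geq k}\alpha_n .
\]
Then $\alpha_n=0$ for $n>M$, and $S_0=\rho$. By \eqref{eq:res},
\begin{equation}\label{eq:traces}
\int V\rho\,dm=\Tr(GV),\qquad\int s\,dm=\Tr G^2 .
\end{equation}
Bessel's inequality and $G^2\leq G$ give
\begin{equation}\label{eq:Bessel}
\sum_{n\geq0}\alpha_n^2\leq s\leq\rho .
\end{equation}
For real $f$, the Cauchy--Schwarz inequality for the form of $G$ gives
\begin{equation}\label{eq:CS}
\rho\,\big\langle f(N)e,Gf(N)e\big\rangle\geq\Big(\sum_nf(n)\alpha_n\Big)^2 .
\end{equation}

\emph{Proof of \eqref{eq:key1}.} Let $\chi_k(n)=\mathbf 1_{\{n\geq k\}}$, so that
$n=\sum_{k\geq1}\chi_k(n)^2$. Put
\[
\tau_0=\sum_{k\geq1}\big\langle\chi_k(N)e,G\chi_k(N)e\big\rangle .
\]
By \eqref{eq:res} and \eqref{eq:CS}, we have $\int\tau_0\,dm=\Tr(GN)$ and
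$\rho\tau_0\geq\sum_{k\geq1}S_k^2$. Since $S_k=\alpha_k+S_{k+1}$, for $v\geq0$ we
have
\[
v(1+v)\alpha_k^2+S_{k+1}^2-v\big(S_k^2-S_{k+1}^2\big)=(v\alpha_k-S_{k+1})^2\geq0 .
\]
Summing over $k\geq0$ and using \eqref{eq:Bessel}, we get
$v(1+v)\rho+\rho\tau_0\geq v\rho^2$. Therefore
\[
v\rho-\tau_0\leq v+v^2 ,
\]
and this is trivially true where $\rho=0$. Take $v=V(x)$ and integrate.

\emph{Proof of \eqref{eq:key2}.} We use a different decomposition. Put
$f_k=\frac12(\chi_k+\chi_{k+1})$. For all integers $n\geq0$,
\[
n=\tfrac34\chi_1(n)^2+\sum_{k\geq1}f_k(n)^2 ,
\]
since for $n\geq1$ the right side is $\frac34+(n-1)+\frac14$. Define
\[
\tau=\tfrac34\big\langle\chi_1(N)e,G\chi_1(N)e\big\rangle
+\sum_{k\geq1}\big\langle f_k(N)e,Gf_k(N)e\big\rangle .
\]
Again $\int\tau\,dm=\Tr(GN)$, and \eqref{eq:CS} gives
\[
\rho\tau\geq\tfrac34S_1^2+\sum_{k\geq1}\Big(\frac{S_k+S_{k+1}}2\Big)^2 .
\]
For $t>0$ we have
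\[
t^2\alpha_k^2+\Big(\frac{S_k+S_{k+1}}2\Big)^2\geq t\,\alpha_k(S_k+S_{k+1})
=t\big(S_k^2-S_{k+1}^2\big).
\]
We sum over $k\geq1$ and use \eqref{eq:Bessel}. This yields
\[
t^2s+\rho\tau\geq t^2\alpha_0^2+\big(t+\tfrac34\big)S_1^2
\geq\frac{t^2(t+\frac34)}{t^2+t+\frac34}\,(\alpha_0+S_1)^2 ,
\]
where the last step is the Cauchy--Schwarz inequality. As $\alpha_0+S_1=\rho$,
this is \eqref{eq:point}. By Lemma~\ref{lem:elem},
\[
2V\rho-s-2\tau\leq\psi(V)
\]
wherever $\rho>0$. The same inequality is trivial where $\rho=0$. Integrating
it and using \eqref{eq:traces} proves \eqref{eq:key2}.
\end{proof}

\subsection{Moments of order one and two}

\begin{pro}\label{pro:const}
Let $B=1/2$ and $V\in\mathcal V$. Then
\begin{align}
\Tr(\Pa_2-V)_-&\leq\int\Big(V+\big(1+\tfrac1{\sqrt3}\big)V^2\Big)\,dm,\label{eq:g1}\\
\Tr(\Pa_2-V)_-^2&\leq\int\Big(V^2+\tfrac23V^3\Big)\,dm.\label{eq:g2}
\end{align}
\end{pro}

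\begin{proof}
Let $-z_j$ be the negative eigenvalues of $N-V$, with orthonormal
eigenfunctions $u_j$. Since $\Pa_2=N\oplus(N+1)$,
\begin{equation}\label{eq:spin}
\Tr(\Pa_2-V)_-^\gamma=\sum_jz_j^\gamma+\sum_j(z_j-1)_+^\gamma .
\end{equation}
We have $N+1-V\geq H-(V-\frac12)_+$. Hence \eqref{eq:spinless} gives, for
$\gamma\geq1$,
\begin{equation}\label{eq:deep}
\sum_j(z_j-1)_+^\gamma\leq\frac{R_\gamma}{\gamma+1}
\int\big(V-\tfrac12\big)_+^{\gamma+1}\,dm .
\end{equation}

Apply \eqref{eq:key1} to $G=\sum_{j\leq J}|u_j\rangle\langle u_j|$ and let $J$
increase. This gives $\sum_jz_j\leq\int(V+V^2)\,dm$. Adding \eqref{eq:deep} with
$\gamma=1$ and $R_1/2=1/\sqrt3$ proves \eqref{eq:g1}.

Next, apply \eqref{eq:key2} to $G=\sum_{j\leq J}g_j|u_j\rangle\langle u_j|$ with
$g_j=\min(z_j,1)$. Since $2g_jz_j-g_j^2=z_j^2-(z_j-1)_+^2$, we obtain
\[
\sum_j\Big(z_j^2-(z_j-1)_+^2\Big)\leq\int\psi(V)\,dm .
\]
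Add twice the inequality \eqref{eq:deep} with $\gamma=2$. By \eqref{eq:spin} and
\eqref{eq:psi},
\[
\Tr(\Pa_2-V)_-^2\leq\int\Big(\psi(V)+\tfrac23\big(V-\tfrac12\big)_+^3\Big)dm
=\int\Big(V^2+\tfrac23V^3\Big)dm .\qedhere
\]
\end{proof}

\section{Non-constant fields in the plane}\label{sec:var}

In this section $d=2$ and $B\geq0$ is smooth. We put
\[
\mathcal D=(-i\partial_1-A_1)+i(-i\partial_2-A_2),\qquad\text{so that}\qquad
\mathcal D^*\mathcal D=H-B .
\]
We denote by $\mathcal M$ the centered Hardy--Littlewood maximal operator, and by
$C_{\mathcal M}$ a constant such that
$\|\mathcal Mf\|_2^2\leq C_{\mathcal M}\|f\|_2^2$ for all $f\in L^2(\R^2)$.

\subsection{A pointwise bound on the density}

The zero modes of $\mathcal D$ are weighted holomorphic functions \cite{AC}, so
their density is controlled by mean value inequalities; compare \cite{E1}. We
add the Cauchy--Pompeiu remainder and estimate it by a maximal function, in the
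manner of Hedberg \cite{He}.

\begin{lem}\label{lem:density}
There is a universal constant $C_0$ with the following property. Let
$u_1,\dots,u_J\in C_0^\infty(\R^2)$ be orthonormal, and put
\[
\rho=\sum_j|u_j|^2,\qquad f=\Big(\sum_j|\mathcal Du_j|^2\Big)^{1/2}.
\]
Let $x\in\R^2$, $R>0$ and $\beta\geq0$ be such that
$\int_{D(x,r)}B\leq\beta\pi r^2$ for $0<r\leq R$. Then
\begin{equation}\label{eq:density}
\rho(x)\leq\frac\beta{2\pi}+\frac1{\pi R^2}+2C_0\,\mathcal Mf(x)
+\pi C_0^2R^2\,\mathcal Mf(x)^2 .
\end{equation}
\end{lem}

\begin{proof}
We may assume that $\rho(x)>0$ and, by continuity, that $\beta>0$. Put
$u=\rho(x)^{-1/2}\sum_j\overline{u_j(x)}\,u_j$. Then $\|u\|_2=1$,
$u(x)=\rho(x)^{1/2}$, and $|\mathcal Du|\leq f$ everywhere.

Fix $0<r\leq R$. Let $\varphi$ solve $\Delta\varphi=B$ in $D(x,r)$, with
$\varphi=0$ on the boundary. Since $B\geq0$, we have $\varphi\leq0$. Moreover,
\[
-\varphi(x)=\int_0^r\Big(\int_{D(x,t)}B\Big)\frac{dt}{2\pi t}\leq\frac{\beta r^2}4 .
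\]
On the closed disc, $\mathbf A=(-\partial_2\varphi,\partial_1\varphi)+\nabla\chi$
for some smooth real function $\chi$. With $w=\varphi-i\chi$ and
$\bar\partial=\frac12(\partial_1+i\partial_2)$, this means that
$\mathcal D=-2i\,e^{-w}\bar\partial\,e^{w}$. We apply the Cauchy--Pompeiu
formula to $e^wu$ at the center of the disc. As $|e^w|\leq1$, we get
\[
e^{\varphi(x)}|u(x)|\leq\frac1{2\pi r}\int_{\partial D(x,r)}|u|
+\frac1{2\pi}\int_{D(x,r)}\frac{f(y)}{|y-x|}\,dy .
\]
The kernel $|y|^{-1}\mathbf 1_{\{|y|<r\}}$ is radially decreasing and has
integral $2\pi r$. So the last term is at most $r\,\mathcal Mf(x)$, and
\begin{equation}\label{eq:circle}
e^{-\beta r^2/4}\rho(x)^{1/2}\leq\frac1{2\pi r}\int_{\partial D(x,r)}|u|
+r\,\mathcal Mf(x),\qquad0<r\leq R .
\end{equation}

Define
\[
I=2\pi\int_0^Re^{-\beta r^2/2}\,r\,dr,\qquad K=2\pi\int_0^Re^{-\beta r^2/4}\,r^2\,dr .
\]
Multiply \eqref{eq:circle} by $2\pi re^{-\beta r^2/4}$ and integrate over
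$(0,R)$. By the Cauchy--Schwarz inequality and $\|u\|_2=1$,
\[
I\rho(x)^{1/2}\leq\int_{D(x,R)}e^{-\beta|y-x|^2/4}|u(y)|\,dy+K\,\mathcal Mf(x)
\leq I^{1/2}+K\,\mathcal Mf(x).
\]
With $\ell=\min(R,\beta^{-1/2})$, we have $I\geq\pi e^{-1/2}\ell^2$ and
$K\leq4\pi^{3/2}\ell^3$. Thus $K\leq C_0I^{3/2}$ with a universal $C_0$, and
\[
\rho(x)\leq\big(I^{-1/2}+C_0I^{1/2}\mathcal Mf(x)\big)^2
=I^{-1}+2C_0\,\mathcal Mf(x)+C_0^2I\,\mathcal Mf(x)^2 .
\]
It remains to note that $I\leq\pi R^2$ and that, because
$y/(1-e^{-y})\leq1+y$ for $y>0$,
\[
I^{-1}=\frac{\beta}{2\pi\big(1-e^{-\beta R^2/2}\big)}
\leq\frac\beta{2\pi}+\frac1{\pi R^2}.\qedhere
\]
\end{proof}

\subsection{Moments of the eigenvalues}

\begin{pro}\label{pro:var}
There is a universal constant $C$ such that, for all $\gamma\geq1$, all
measurable $V:\R^2\to[0,\infty)$ and all $W\in\mathcal V$ with $W\leq V$,
\begin{equation}\label{eq:var2}
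\Tr(\Pa_2-W)_-^\gamma\leq\int_{\R^2}\Big(\frac{B_V}{2\pi}+CV\Big)W^\gamma\,dx .
\end{equation}
\end{pro}

\begin{proof}
We first take $\gamma=1$. Let $u_j$, $\rho$ and $f$ be as in
Lemma~\ref{lem:density}, and put
$\varepsilon=\min\{1,(2\pi C_0^2C_{\mathcal M})^{-1}\}$. At a point where
$W(x)>0$, we apply \eqref{eq:density} with $R^2=\varepsilon/V(x)$ and
$\beta=B_V(x)$. Since $R^2W(x)\leq\varepsilon$,
\[
W\rho\leq\Big(\frac{B_V}{2\pi}+\frac V{\pi\varepsilon}\Big)W
+2C_0W\mathcal Mf+\frac{(\mathcal Mf)^2}{2C_{\mathcal M}} .
\]
This is trivially true where $W=0$. Furthermore,
\[
2C_0W\mathcal Mf\leq2C_0^2C_{\mathcal M}VW+\frac{(\mathcal Mf)^2}{2C_{\mathcal M}} .
\]
We integrate and use the maximal inequality. With
$C_1=(\pi\varepsilon)^{-1}+2C_0^2C_{\mathcal M}$, this gives
\[
\int W\rho\,dx-\sum_j\|\mathcal Du_j\|_2^2\leq
\int\Big(\frac{B_V}{2\pi}+C_1V\Big)W\,dx .
\]
By \eqref{eq:vp}, the right side is an upper bound for $\Tr(H-B-W)_-$. For the
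other spin component we use $B\geq0$ and \eqref{eq:spinless}:
\[
\Tr(H+B-W)_-\leq\Tr(H-W)_-\leq\frac{R_1}{8\pi}\int VW\,dx .
\]
This proves \eqref{eq:var2} for $\gamma=1$, with $C=C_1+R_1/(8\pi)$.

For $\gamma>1$, apply this case to $(W-s)_+$, keeping the same $V$. Then
integrate in $s$ by means of \eqref{eq:AL2} and the first identity in
\eqref{eq:AL}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:var}}\label{sec:proofs}

\subsection{Upper bounds}

We start with \eqref{eq:main}. By \eqref{eq:mono} we may assume that
$V\in\mathcal V$.

Let $d=2$. The inequality is invariant under dilations, so we take $B=1/2$. It
then reads
\[
\Tr(\Pa_2-V)_-^\gamma\leq
\int\Big(V^\gamma+2\kappa_{\gamma,2}\frac{V^{\gamma+1}}{\gamma+1}\Big)dm .
\]
For $\gamma=1$ and $\gamma=2$ this is Proposition~\ref{pro:const}. The other
exponents follow from \eqref{eq:AL2} and \eqref{eq:AL}, with $\gamma_0=1$ if
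$1<\gamma<2$ and $\gamma_0=2$ if $\gamma>2$.

Let $d=3$. Insert the planar inequality of order $\gamma+\frac12$ into
\eqref{eq:lift}. This gives \eqref{eq:main}, because
\[
L_{\gamma,1}L^{\cl}_{\gamma+\frac12,2}=R_\gamma L^{\cl}_{\gamma,3},\qquad
R_\gamma\,\kappa_{\gamma+\frac12,2}=\kappa_{\gamma,3}.
\]

We turn to \eqref{eq:var}. If $d=2$, apply Proposition~\ref{pro:var} with
$W=V_n$ and use \eqref{eq:mono}. If $d=3$, apply \eqref{eq:lift} to $V_n$. Then
use Proposition~\ref{pro:var}, with exponent $\gamma+\frac12$, for the pair
$V_n(\cdot,x_3)\leq V(\cdot,x_3)$. The result is bounded by the right side of
\eqref{eq:var}, and \eqref{eq:mono} concludes the proof.

\subsection{Lower bounds on the constants}

Let $\gamma>0$ and let $(a,b)$ be admissible.

\subsubsection{The weak field limit}

Fix $V\in\mathcal V$, take $\mathbf A=(0,Bx_1)$, and let $B\to0$. The form of
$\Pa_d$ converges to that of $-\Delta\otimes1_{\C^2}$, uniformly on the unit
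sphere of each finite-dimensional subspace of $C_0^\infty$. By the min-max
principle and Fatou's lemma,
\[
2\Tr(-\Delta-V)_-^\gamma\leq\liminf_{B\to0}\Tr(\Pa_d-V)_-^\gamma
\leq b\int_{\R^d}V^{\gamma+\frac d2}\,dx .
\]
Replace $V$ by $\lambda V$ and let $\lambda\to\infty$. Weyl's asymptotic formula
gives $b\geq2L^{\cl}_{\gamma,d}$.

\subsubsection{The strong field limit}

Let $\Omega\subset\R^2$ be the unit square. Let $P_0$ be the projection on the
lowest Landau level for the field $B$, so that
$|P_0(x,y)|=\frac B{2\pi}e^{-B|x-y|^2/4}$. The operator
$T=P_0\mathbf 1_\Omega P_0$ satisfies $0\leq T\leq1$. As $B\to\infty$,
\[
\Tr T=\frac B{2\pi},\qquad
\Tr T^2=\iint_{\Omega\times\Omega}|P_0(x,y)|^2\,dx\,dy=\frac B{2\pi}\big(1+o(1)\big).
\]
Fix $\delta\in(0,1)$. Let $t_1,\dots,t_n$ be the eigenvalues of $T$ in
$[1-\delta,1]$, with orthonormal eigenfunctions
$\phi_1,\dots,\phi_n\in\operatorname{Ran}P_0$. Every other eigenvalue $t$
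satisfies $t\leq\delta^{-1}t(1-t)$. Hence
\begin{equation}\label{eq:count}
n\geq\Tr T-\delta^{-1}\Tr(T-T^2)=\frac B{2\pi}\big(1+o(1)\big).
\end{equation}
We regard the $\phi_k$ as elements of the first spin component. They are zero
modes of $\Pa_2$.

If $d=2$, take $V=\mathbf 1_\Omega$. The min-max principle on the span of the
$\phi_k$ gives
\[
n(1-\delta)^\gamma\leq\Tr(\Pa_2-V)_-^\gamma\leq a\frac B{2\pi}+b .
\]
Letting $B\to\infty$ and then $\delta\to0$, we find $a\geq1$.

If $d=3$, take $V(x)=\mathbf 1_\Omega(x_\perp)U(x_3)$, where $U\geq0$ is bounded
and has compact support. On functions of the form $\sum_k\phi_k(x_\perp)g_k(x_3)$,
the form of $\Pa_3-V$ is that of $\bigoplus_k(-\partial_3^2-t_kU)$. By the
min-max principle,
\[
n\Tr\big(-\partial_3^2-(1-\delta)U\big)_-^\gamma\leq
a\frac B{2\pi}\int_\R U^{\gamma+\frac12}+b\int_\R U^{\gamma+\frac32}.
\]
Divide by $B/(2\pi)$, let $B\to\infty$ using \eqref{eq:count}, and then let
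$\delta\to0$. We obtain
\[
\Tr(-\partial_3^2-U)_-^\gamma\leq a\int_\R U^{\gamma+\frac12}.
\]
By monotone approximation, this holds for all $0\leq U\in L^1_{\rm loc}(\R)$. If
$\gamma\geq1/2$, the optimality statement in Theorem~\ref{thm:1D} gives
$a\geq L_{\gamma,1}$. If $\gamma<1/2$, take $U=k\mathbf 1_{(0,1/k)}$ and let
$k\to\infty$. The lowest eigenvalue tends to $-1/4$, while the integral tends to
zero. So no finite $a$ exists. This completes the proof of
Theorem~\ref{thm:main}.

For a constant field, $B_V=B$ wherever $V>0$. The bound $a\geq L_{\gamma,d-2}$
therefore also proves the last assertion of Theorem~\ref{thm:var}. \qed

\subsection{Proof of Corollary~\ref{cor:kin}}

Let $v(\rho)$ be the maximizer in the definition of $F_B(\rho)$, and let
$E_n=\{x:|x|<n,\ \rho(x)<n\}$. We use \eqref{eq:vp} and \eqref{eq:sum} with
$V=v(\rho)\mathbf 1_{E_n}\in\mathcal V$. This gives
\[
\sum_j\big\|\Pa_3^{1/2}\psi_j\big\|^2\geq\int V\rho\,dx-\Tr(\Pa_3-V)_-
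\geq\int_{E_n}F_B(\rho)\,dx .
\]
Since $F_B\geq0$, we may let $n\to\infty$.

If the term in $v^{5/2}$ is dropped, the supremum defining $F_B(\rho)$ equals
$\pi^4B^{-2}\rho^3$, and it is attained at $v=3\pi^4B^{-2}\rho^2$. This is an
upper bound for $F_B(\rho)$. Inserting the same $v$ in the full expression gives
a lower bound that differs from it by $O(\rho^5B^{-5})$. \qed

\appendix
\section{Proof of Lemma~\ref{lem:elem}}

The function $\psi$ is convex and of class $C^1$. It equals $v^2+\frac23v^3$ for
$v\leq\frac12$, and $2v^2-\frac v2+\frac1{12}$ for $v\geq\frac12$. Therefore
\[
\Psi(\rho):=\sup_{v\geq0}\big(2v\rho-\psi(v)\big)=
\begin{cases}
y^2+\frac43y^3&\text{if }\rho=y+y^2,\ 0\leq y\leq\frac12,\\[1mm]
\frac12\rho^2+\frac14\rho-\frac5{96}&\text{if }\rho\geq\frac34 .
\end{cases}
\]
We have to show that $s+2\tau\geq\Psi(\rho)$. The choice $t=\sqrt{\rho/2}$ in
\eqref{eq:point} gives
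\begin{equation}\label{eq:small}
s+2\tau\geq\rho^2\Big(1+\frac{2\rho}{4t+3}\Big)^{-1},\qquad t=\sqrt{\rho/2}.
\end{equation}

\emph{Case $0<\rho\leq\frac34$.} Write $\rho=y(1+y)$ with $0<y\leq\frac12$. By
\eqref{eq:small}, it suffices to prove that
\[
(1+y)^2\geq\Big(1+\frac{4y}3\Big)\Big(1+\frac{2y(1+y)}{4t+3}\Big).
\]
This is equivalent to $(4t+3)(2+3y)\geq2(3+4y)(1+y)$, that is, to
\[
4t(2+3y)\geq5y+8y^2 .
\]
Now $t^2=y(1+y)/2\geq y^2$, so the left side is at least $8y+12y^2$.

\emph{Case $\frac34\leq\rho\leq2$.} Here $t\geq\rho/2$, so \eqref{eq:small} gives
\[
s+2\tau-\Psi(\rho)\geq\frac{\rho^2(2\rho+3)}{4\rho+3}-\Psi(\rho)
=\frac{48\rho^2-52\rho+15}{96(4\rho+3)} .
\]
The numerator is positive, because $52^2=2704<2880=4\cdot48\cdot15$.

\emph{Case $\rho\geq2$.} Take $t=\rho/2$ in \eqref{eq:point} and multiply by
$2/\rho$. This gives
\[
\frac\rho2\,s+2\tau\geq\frac{\rho^3(2\rho+3)}{2(\rho^2+2\rho+3)} .
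\]
Since $s\leq\rho$ and $\frac\rho2-1\geq0$, it follows that
\[
s+2\tau\geq\frac{\rho^3(2\rho+3)}{2(\rho^2+2\rho+3)}-\Big(\frac\rho2-1\Big)\rho
=\frac{\rho^2}2+\frac\rho4+\frac{\rho(\rho-3)^2}{4(\rho^2+2\rho+3)}\geq\Psi(\rho).
\]
The lemma is proved. \qed

\end{document}
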